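\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PR}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\HC}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
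\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example}{Example}

\title{Non-trivial Kolyvagin Derivatives of Modular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication which is semistable at $2$. We prove a reciprocity law which computes the Cassels--Tate pairing of Kolyvagin derivatives of modular points on $E$ as a sum over supersingular points. We deduce that, for large $p$ and for $100\%$ of the Legendre curves $A$ over a given imaginary quadratic field, the modular points of $A$ have derivatives of exact order $p^n$ in a Shafarevich--Tate group. No information on Mordell--Weil ranks is used.
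\end{abstract}

\section*{INTRODUCTION}

Let $E/\Q$ be an elliptic curve with conductor $N$ and modular parametrisation $\phi:X_0(N)\to E$. Each elliptic curve $A$ with a cyclic subgroup $C$ of order $N$ gives a \emph{modular point} $\phi(A,C)$. When $A$ has complex multiplication this is a Heegner point, and Kolyvagin \cite{Ko} turned such points into torsors under $E$ by differentiating them along cyclic extensions.

Wuthrich \cite{Wu}, for $A=E$, and Hatton \cite{Ha}, for more general $A$, found that derivatives can also be formed without complex multiplication. The cyclic group is then a non-split Cartan subgroup in the Galois group of a division field of $A$. Over its fixed field $L$, the derivative classes are everywhere locally trivial, so they lie in $\Sh(E/L)$. Both authors show that either these classes are non-zero or $E(L)$ has positive rank, and so they obtain elements of Selmer groups. Whether the construction produces anything in $\Sh(E/L)$ is left open in \cite{Ha}. The difficulty is that $L$ is a large non-solvable field over which we have no useful bound for the rank.

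In this paper we prove that derivatives of modular points do give elements of order $p^n$ in Shafarevich--Tate groups. We avoid the rank altogether by computing the Cassels--Tate pairing between the derivative classes of two isogenous curves.

Assume that $4\nmid N$. Let $k$ be a number field, let $A_\lambda:y^2=x(x-1)(x-\lambda)$ be a Legendre curve over $k$, and let $m$ be coprime to an explicit integer $B$ depending on $E$ and $[k:\Q]$. A \emph{Kolyvagin prime} for $m$ is a prime $q\nmid 2N$ such that $m$ divides $q+1$ and $a_q(E)$. We let $L_q$ be the extension of $k(C)$ fixed by a non-split Cartan subgroup of $\PGL_2(\F_q)$. This is the first layer of the tower which \cite{Ha} attaches to the prime $q$. The quotients of $A_\lambda$ by $(0,0)$ and by $(1,0)$ give two derivative classes
\[d_0(q),\ d_1(q)\in \HC^1(L_q,E)[m],\]
which lie in $\Sh(E/L_q)$ if $A_\lambda$ is ordinary above $q$. Our first result is the following reciprocity law.

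\begin{theorem*}
Suppose that $A_\lambda$ is ordinary above $q$ and that $\ord_v(16\lambda)<0$ for all $v\mid 2N$. Let $f_\lambda$ be the characteristic polynomial of $\lambda\in k$ over $\Q$. Then
\[\big\langle d_0(q),d_1(q)\big\rangle=\pm\frac{q+1}{m^2}\sum_x\omega(x)\,\ind f_\lambda(x)\quad\text{in }\Q/\Z.\]
Here $x$ runs over the supersingular Legendre parameters in $\F_{q^2}$, and $\ind$ is a discrete logarithm on $\F_{q^2}^\times$. The weights $\omega(x)\in\Z/m\Z$ are given by Weil pairings on $E(\F_{q^2})$ and do not depend on $k$ or $\lambda$.
\end{theorem*}

The weights are defined in \eqref{omega}, and Theorem \ref{law} also treats $\lambda$ with no condition at $2N$. Thus a global pairing over a field of degree at least $q(q-1)$ can be read off from $\lambda$ modulo $q$. We then choose $q$ so that one of the weights is a unit, and estimate the resulting character sum. This gives our main result, in which $\lambda$ is ordered by height.

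\begin{theorem*}
Let $E/\Q$ be an elliptic curve without complex multiplication with $4\nmid N$, and let $k$ be a number field which is not totally real. For all but finitely many primes $p$ and all $n,r\ge1$, the following holds for a set of $\lambda\in k$ of density one. There are Kolyvagin primes $q_1,\dots,q_r$ for $p^n$ such that the derivative classes $d_i(q_j)$ generate a direct summand of
\[\Sh(E/L_{q_1}\cdots L_{q_r})\]
isomorphic to $(\Z/p^n\Z)^{2r}$.
\end{theorem*}

This is an analogue, for points without complex multiplication, of Kolyvagin's conjecture that some derivative of Heegner points is non-zero; see \cite{Zh} for that conjecture. The conclusion here concerns $\Sh$ itself and not only $\HC^1(L,E[p^n])$. For Heegner points, the Cassels--Tate pairing of derivative classes is treated in \cite{Mc}, and numerical examples of non-zero classes in $\Sh$ are given in \cite{JLS}. We know of no earlier case in which a derivative of a modular point without complex multiplication was shown to be non-zero in $\Sh$. Large Shafarevich--Tate groups over specially constructed fields are known by other methods \cite{Kl,CS}, and algebraic families of non-zero elements were first found in \cite{CP}. In our theorem $E$ is fixed, the fields have degree prime to $p$, and the torsors come from given points.

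Two limits of the result should be stated. First, we follow Kolyvagin in differentiating at primes $q\ne p$. The classes of \cite{Ha} are formed at $q=p$, and we do not decide whether those particular classes vanish. Second, the reciprocity law holds for $k=\Q$, but there it only reduces non-vanishing to a finite calculation for each $q$, as explained in the last section.

The proof runs as follows. In Section \ref{sder} we construct the classes and see that they are split by an unramified cyclic extension. In Section \ref{sct} we express the pairing of two such classes as the Artin symbol of an ideal class. This class is built from the Poincar\'e biextension, as in the work of Mazur and Tate \cite{MT}; the derived heights of \cite{BD} are a related construction. As $\lambda$ varies, these ideal classes are the fibres of a single line bundle on a modular curve. In Section \ref{slaw} we apply Artin reciprocity along a divisor of this bundle. This leaves a term at each supersingular point modulo $q$, which we evaluate on Drinfeld's deformation ring. Section \ref{snon} proves the non-vanishing.

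\section{PRELIMINARIES}

Throughout, $E/\Q$ has conductor $N$ with $4\nmid N$, we have $\phi(\infty)=O$, and $a_q=a_q(E)$. A sign $\pm$ depends only on conventions. The Weil pairing on $E[m]$ is $e_m$.

Let $A_t$ be the Legendre curve with parameter $t$, and put $A_{t,i}=A_t/\langle(i,0)\rangle$ for $i=0,1$. A cyclic subgroup $C\subset A_t$ of order $N$ is \emph{admissible} if it contains neither $(0,0)$ nor $(1,0)$. It then maps isomorphically into $A_{t,0}$ and $A_{t,1}$. For a subgroup $D\subset A_t$ of prime order $q\nmid 2N$, we set
\[P_i(t,C)=\phi(A_{t,i},C),\qquad Q_i(t,C,D)=\phi(A_{t,i}/D,C).\]
The Hecke operator $T_q$ gives
\begin{equation}\label{hecke}
\sum_D Q_i(t,C,D)=a_q\,P_i(t,C).
\end{equation}

Fix a number field $k$ and let
\[B=6\cdot[k:\Q]!\cdot\#\GL_2(\Z/N\Z)\cdot\prod_{\ell\mid N}\max\{1,-\ord_\ell j(E)\}.\]
Let $m>1$ be coprime to $B$ and let $q$ be a Kolyvagin prime for $m$. Note that $m$ is coprime to $q(q-1)$. Choose a generator $\gamma$ of $\F_{q^2}^\times$, write $\ind$ for the logarithm to the base $\gamma$, and put $\zeta=\gamma^{(q^2-1)/m}$. The group
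\[G=\F_{q^2}^\times/(\F_{q^2}^\times)^m\]
is a quotient of $\F_{q^2}^\times/\F_q^\times$, generated by the image $\sigma$ of $\gamma$. When characters with values in $G$ are written additively, we identify $\sigma$ with $\frac1m\in\Q/\Z$.

Let $\cS$ be the set of $x\in\overline\F_q$ for which $A_x$ is supersingular. It consists of $(q-1)/2$ elements of $\F_{q^2}$. For $x\in\cS$ and admissible $C\subset A_x$, we define
\[\tau_i(x,C)=\Big(\frac{q+1}{m}\Fr_q-\frac{a_q}{m}\Big)P_i(x,C)\in E(\overline\F_q).\]
This operator is the one in Kolyvagin's calculation of the ramification of his classes. Every $q$-isogeny from $A_x$ is the Frobenius, so \eqref{hecke} shows that $m\tau_i(x,C)=O$. We define the \emph{weight} $\omega(x)\in\Z/m\Z$ by
\begin{equation}\label{omega}
\zeta^{\omega(x)}=\prod_{C\text{ admissible}}e_m\big(\tau_0(x,C),\tau_1(x,C)\big).
\end{equation}
Applying $\Fr_q$ gives $\omega(x^q)=-\omega(x)$.

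We call $\lambda\in k\setminus\{0,1\}$ \emph{ordinary at $q$} if, at each place above $q$, it is integral and its reduction lies outside $\cS$. The polynomial $f_\lambda(T)=\Nm_{k/\Q}(T-\lambda)$ is then $q$-integral and has no zero in $\cS$.

\section{DERIVATIVES}\label{sder}

In this section we construct the derivative classes for all $\lambda$ at once.

Let $X/\Q$ be the smooth projective curve whose non-cuspidal points are the triples $(t,C,\iota)$, where $C$ is admissible and $\iota:\F_{q^2}\to\End(A_t[q])$ is a ring embedding. If $N'$ is the odd part of $N$, the geometric monodromy of the Legendre family maps onto $\SL_2(\Z/N'q\Z)$, which acts transitively on the pairs $(C,\iota)$. Hence $X$ is geometrically irreducible. The map $t:X\to\PR^1$ has degree $q(q-1)\cdot\#\PR^1(\Z/N'\Z)$, which is coprime to $m$.

Through $\iota$, the group $\F_{q^2}^\times/\F_q^\times$ acts simply transitively on the subgroups $D$ of order $q$. Let $Y\to X$ be the cover which classifies in addition an orbit $\mathcal D$ of $(\F_{q^2}^\times)^m$ on these subgroups. It is Galois with group $G$, and it is \'etale away from the cusps. For a point $z$ of $X$ over a field, we write $\chi_z$ for the $G$-valued Galois character given by the fibre of $Y$ above $z$. By \eqref{hecke}, the morphisms
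\[y_i=\sum_{D\in\mathcal D}Q_i(t,C,D)-\frac{a_q}{m}P_i(t,C):\ Y\longrightarrow E\]
have norm zero under $G$. If $\mathsf D=\sum_{j=1}^{m-1}j\sigma^j$ is Kolyvagin's derivative operator, then we have $(\sigma-1)\mathsf D\sum_{D\in\mathcal D}Q_i=my_i$.

We only consider $\lambda\in k$ for which the fibre of $X$ above $\lambda$ is the spectrum of a field $L=L_q$. By Hilbert's irreducibility theorem, this excludes a set of density zero. Let $F/L$ be the fibre of $Y$ and $\chi$ its character. The \emph{derivative class}
\[d_i=d_i(q)\in\HC^1(L,E)[m]\]
is the inflation of the class in $\HC^1(G,E(F))$ of the cocycle with $\sigma\mapsto y_i$. The following is the analogue of the local results in \cite[Section 5]{Ha}.

\begin{theorem}\label{insha}
If $\lambda$ is ordinary at $q$, then $F/L$ is everywhere unramified and $d_0,d_1\in\Sh(E/L)$.
\end{theorem}

We need the local behaviour of $\chi_z$ at every point of $X$.

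\begin{lemma}\label{local}
The cover $Y\to X$ splits completely above the cusps. Let $z$ be a non-cuspidal point of $X$ over a finite extension of $\Q_\ell$.
\begin{enumerate}
\item If $\ell\ne q$, then $\chi_z$ is unramified.
\item If $\ord(16\,t(z))<0$, then $\chi_z$ is trivial.
\item If $\ell=q$ and $t(z)$ does not reduce into $\cS$, then $\chi_z$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group acts on $A_t[q]$ through $\iota(\F_{q^2}^\times)$, and $\chi_z$ is induced by this action. If there is a stable line, then the action is by scalars and $\chi_z$ is trivial. Such a line exists for potentially multiplicative reduction, which covers the completion of $X$ at a cusp and case 2. It also exists for ordinary reduction at $q$, which gives case 3. In the remaining cases with $\ell\neq q$ the reduction is potentially good. Inertia then acts through a group of order dividing $24$, which is coprime to $m$.
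\end{proof}

\begin{proof}[Proof of Theorem \ref{insha}]
The first claim follows from the lemma, as $m$ is odd. Let $w\mid N$ be a place of $L$. The inertia group of $k$ below $w$ acts on $A_\lambda[q]$ through a group of order dividing $24q$. So the ramification index of $w$ over $\Q$ divides $24q\cdot[k:\Q]!\cdot\#\GL_2(\Z/N\Z)$. The geometric component group of $E$ at $w$ has order at most $4$ or equal to $-\ord_wj(E)$. Its order therefore divides $288qB$, which is coprime to $m$.

Choose a multiple $b$ of $288qB$ with $b\equiv1\pmod m$, and let $\cE/\cO_L$ be the identity component of the N\'eron model. Then $by_i\in\cE(\cO_F)$, so $d_i=bd_i$ comes from $\HC^1(\cO_L,\cE)$. By Lang's theorem it is trivial at every finite place. It is trivial at infinity since its order is odd.
\end{proof}

The integer $b$ does not depend on $\lambda$. \emph{From now on we replace $y_i$ by $by_i$.} This does not change $d_i$.

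\section{THE CASSELS--TATE PAIRING}\label{sct}

We now express the pairing of $d_0$ and $d_1$ as an Artin symbol. Let
\[\Lambda=\Z[G]/(1+\sigma+\dots+\sigma^{m-1}),\qquad\theta=\sum_{0\le i<j<m}\sigma^i\otimes\sigma^j\in\Lambda\otimes\Lambda.\]
We have $\sigma\theta-\theta=\sum_{i\ne0}(\sigma^i\otimes1-1\otimes\sigma^i)=0$, so $\theta$ is invariant. Let $\xi\in\HC^1(G,\Lambda)$ be the class of the cocycle with $\sigma\mapsto1$, and let $\beta\in\HC^2(G,\Z)$ be the coboundary of the character $\sigma\mapsto\frac1m$. The formula for cup products in a cyclic group \cite[XII.7]{CE} says that
\begin{equation}\label{cup}
\xi\cup\xi=\pm\,\theta\cup\beta\quad\text{in }\HC^2(G,\Lambda\otimes\Lambda).
\end{equation}

Let $\cE$ be an elliptic curve over a base scheme, or the identity component of a N\'eron model of one. It carries the Poincar\'e biextension $\mathcal P$, which defines a map $\cE\otimes^{\mathbf L}\cE\to\Gm[1]$; see \cite[Exp.~VII, VIII]{SGA}. Let $Z$ be a scheme over the same base with an action of $G$, and let $y,y'\in\cE(Z)$ have norm zero. They define equivariant maps $\Lambda\to\cE(Z)$. As $\Lambda$ is a free abelian group, the pull-back of $\mathcal P$ is the same thing as a $G$-equivariant extension of $\Lambda\otimes\Lambda$ by $\Gm$ on $Z$. Its fibre above $\theta$ is a $G$-equivariant line bundle
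\[\cL(y,y')=\bigotimes_{i<j}(\sigma^iy,\sigma^jy')^*\mathcal P,\]
whose formation commutes with equivariant pull-back. If $Z$ is a $G$-torsor, we regard $\cL(y,y')$ as a line bundle on $Z/G$.

\begin{proposition}\label{artin}
Let $\lambda$ be ordinary at $q$, and let $s$ be a non-zero rational section of the line bundle $\cL(y_0,y_1)$ on $\Spec\cO_L$. Then
\[\langle d_0,d_1\rangle=\pm\sum_w\ord_w(s)\,\chi(\Fr_w),\]
where $w$ runs over the finite places of $L$.
\end{proposition}

\begin{proof}
On classes coming from $\HC^1(\cO_L,\cE)$, the Cassels--Tate pairing is the cup product
\[\HC^1(\cO_L,\cE)\times\HC^1(\cO_L,\cE)\to\HC^3(\cO_L,\Gm)=\Q/\Z\]
defined by $\mathcal P$. Indeed, by Lang's theorem such a class lifts to cohomology with compact support on any open subset of good reduction, and there this is the description in \cite[II.5]{Mi} and \cite[Sections 3, 4 and 6]{HS}.

The classes $d_0$ and $d_1$ are the images of $\xi$ under $y_0$ and $y_1$. By \eqref{cup}, their cup product is $\pm[\cL(y_0,y_1)]\cup\beta$. Finally, the cup product of $\beta$ with the class of a prime $w$ is the local invariant of the cyclic algebra given by $\chi$ and a uniformiser at $w$. This invariant is $\chi(\Fr_w)$.
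\end{proof}

We will also need to know the line bundle at a point where $G$ acts trivially.

\begin{lemma}\label{fixed}
Let $Z$ be the spectrum of an algebraically closed field $K$ in which $m$ is invertible, with trivial action of $G$, and let $\cE/K$ be an elliptic curve. For $\tau,\tau'\in\cE[m]$, the element $\sigma$ acts on the line $\cL(\tau,\tau')$ by $e_m(\tau,\tau')^{\pm1}$.
\end{lemma}

\begin{proof}
Pull $\mathcal P$ back along $\tau$ and $\tau'$ to obtain $\Z/m\otimes^{\mathbf L}\Z/m\to K^\times[1]$. Since $K^\times$ is divisible, this map is determined by its effect on $\mathrm{Tor}_1(\Z/m,\Z/m)=\Z/m$, which is the Weil pairing. So it is the Bockstein map $\Z/m\to\Z[1]$ in the first factor, followed by $1\mapsto e_m(\tau,\tau')^{\pm1}$. Hence the image of $\xi\cup\xi$ in $\HC^3(G,K^\times)$ is $\pm\beta\cup\eta$, where $\eta$ is the character $\sigma\mapsto e_m(\tau,\tau')$. By \eqref{cup}, this image is also $\pm\beta\cup[\cL(\tau,\tau')]$. Cup product with $\beta$ is an isomorphism $\HC^1(G,K^\times)\to\HC^3(G,K^\times)$, so the lemma follows.
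\end{proof}

\section{THE RECIPROCITY LAW}\label{slaw}

This section is devoted to the following result.

\begin{theorem}\label{law}
For each place $v\mid2N$ of $k$ there is a locally constant function $\epsilon_v$, defined on the complement of a finite subset of $k_v$ and with values in $\frac1m\Z/\Z$, such that
\[\langle d_0,d_1\rangle=\pm\frac{q+1}{m^2}\sum_{x\in\cS}\omega(x)\,\ind f_\lambda(x)+\sum_{v\mid2N}\epsilon_v(\lambda)\]
for all but finitely many $\lambda$ which are ordinary at $q$. For every $\lambda$ which is ordinary at $q$ and has $\ord_v(16\lambda)<0$ at all $v\mid2N$, the formula holds with the last sum omitted.
\end{theorem}

Let $S$ be the set of primes dividing $2Nq$, and let $\mathcal X$ and $\mathcal Y$ be the normalisations of $\PR^1$ over $\Z[1/2Nq]$ in $X$ and $Y$. These modular curves are smooth and proper, and $\mathcal X$ has geometrically irreducible fibres \cite{KM}. By Lemma \ref{local} and purity, $\mathcal Y\to\mathcal X$ is an \'etale $G$-torsor. The $y_i$ extend to $\mathcal Y$ by the N\'eron property. We obtain a line bundle $\cL=\cL(y_0,y_1)$ on $\mathcal X$, whose fibre above $\lambda$ is the bundle of Proposition \ref{artin}, away from $S$.

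Choose a rational section $s$ of $\cL$ with no zero or pole at the cusps of $X$. After scaling $s$ by a rational number, its divisor is horizontal. We write it as $\fD=\sum_zn_z\overline z$, where the $z$ are closed points of $X$. Suppose that $\lambda$ is not a conjugate of any $t(z)$. This excludes finitely many $\lambda$, and for any one $\lambda$ it can be arranged by changing $s$.

For a prime $\ell$ and a polynomial $g\in\Q_\ell[T]$ with no zero among the conjugates of the $t(z)$, put
\[I_\ell(g)=\sum_zn_z\sum_{w\mid\ell}\chi_z\big(\rec_w\,g(t(z))\big).\]
Here $w$ runs over places of $\Q(z)$ and $\rec_w$ is the local reciprocity map. We have $I_\ell(gg')=I_\ell(g)+I_\ell(g')$.

\subsection{GLOBAL CALCULATION}

\begin{lemma}\label{const}
We have $I_\ell(a)=0$ for all constants $a\in\Q_\ell^\times$.
\end{lemma}

\begin{proof}
We have $I_\ell(a)=\psi(\rec_\ell a)$, where $\psi=\sum_zn_z\cor_{\Q(z)/\Q}\chi_z$. This is a Dirichlet character of order dividing $m$. By Lemma \ref{local} it is unramified outside $q$. As $m$ is coprime to $q(q-1)$, it is trivial.
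\end{proof}

\begin{proposition}\label{global}
If $w$ runs over the finite places of $L$ not above $S$, then
\[\sum_{w}\ord_w(s)\,\chi(\Fr_w)=-\sum_{\ell\in S}I_\ell(f_\lambda).\]
\end{proposition}

\begin{proof}
For divisors $Z,Z'$ on $\mathcal X$ with no common component, let
\[[Z,Z']=\sum_{e}(Z\cdot Z')_e\,\Fr_e\in G.\]
Here $e$ runs over the closed points of $\mathcal X$, the coefficient is the intersection multiplicity, and $\Fr_e$ is the Frobenius element in $\mathcal Y/\mathcal X$. This pairing is symmetric and bi-additive. By the projection formula, it can be computed on the normalisation of either divisor.

The left hand side of the proposition is $[Z_\lambda,\fD]$, where $Z_\lambda$ is the push-forward of $\Spec\cO_L[1/2Nq]$ to $\mathcal X$. Let $f\in\Z[T]$ be a primitive rational multiple of $f_\lambda$. The divisor of $f(t)$ on $\mathcal X$ is $Z_\lambda$ minus a sum of closures of cusps. The cusps contribute nothing, since the cover splits above them. Computing on the normalisations of the $\overline z$, we find
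\[[Z_\lambda,\fD]=\sum_zn_z\sum_{w}\ord_w\big(f(t(z))\big)\,\chi_z(\Fr_w),\]
where $w$ now runs over the finite places of $\Q(z)$ not above $S$. By Artin reciprocity in each $\Q(z)$, this equals $-\sum_{\ell\in S}I_\ell(f)$. Lemma \ref{const} lets us replace $f$ by $f_\lambda$.
\end{proof}

\subsection{SUPERSINGULAR CALCULATION}

Let $W$ be the ring of Witt vectors of $\overline\F_q$ and $K_0=W[1/q]$. We view elements of $\F_{q^2}$ in $W$ through their Teichm\"uller lifts, and identify $G$ with $\mu_m$ by $\sigma\mapsto\zeta$. For a closed point $z$ of $X_{K_0}$, the character $\chi_z$ is then the Kummer character of some $g_z\in K_0(z)^\times$. For $x\in\cS$ we define
\[\nu(x)=\sum_{t(z)\equiv x}n_z\ord_z(g_z)\in\Z/m\Z.\]
The sum is over the points of $\fD_{K_0}$ in the residue disc of $x$, and $\ord_z$ is the normalised valuation of $K_0(z)$.

\begin{proposition}\label{ss}
We have $\nu(x)=\pm\,2\,\frac{q+1}{m}\,\omega(x)$, with a sign independent of $x$.
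\end{proposition}

\begin{proof}
The Legendre family over $W[[t-x]]$ is the universal deformation of $A_x$. Each admissible $C\subset A_x$ lifts uniquely. We fix $C$ and compute the contribution $\nu_C$ of the points $z$ belonging to it. Write $e_m(\tau_0(x,C),\tau_1(x,C))=\zeta^{\omega_C}$.

Let $R$ be the $W[[t-x]]$-algebra classifying Drinfeld level structures $\alpha:\F_{q^2}\to A_t[q]$, and let $T$ be a coordinate on the formal group. By Drinfeld's theorem \cite[Chapter 5]{KM}, $R$ is a complete regular local ring of dimension two, and the $T(\alpha(a))$, for $a$ in an $\F_q$-basis, form a regular system of parameters. Moreover $q$ is a unit times $\prod_{a\ne0}T(\alpha(a))$.

The group $\F_{q^2}^\times$ acts on $R$ and has order prime to $q$. We can therefore choose regular parameters $u_1,u_2$ on which $\gamma$ acts by $\gamma$ and $\gamma^q$, such that
\[T(\alpha(a))\equiv a\,u_1+a^qu_2\pmod{\mathfrak m_R^2}.\]
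In particular, $u_1$ and $u_2$ are both uniformisers on each component of the special fibre of $\Spec R$.

A level structure $\alpha$ determines $\iota$ and the orbit $\mathcal D$ of $\alpha(\F_q)$. This gives an equivariant map $\Spec R[1/q]\to Y$, and makes $\Spec R[1/q]$ an $\F_{q^2}^\times$-torsor over the part of $X\times_{\PR^1}\Spec W[[t-x]][1/q]$ belonging to $C$. The function $(u_1/u_2)^{(q+1)/m}$ is multiplied by $\zeta^{-1}$ under $\gamma$. So, up to one overall sign, we may take $g_z$ to be the value at $z$ of the invariant function $(u_1/u_2)^{q+1}$, provided this value is finite and non-zero.

The points $P_i$ and $Q_i$ extend to $R$-points of the smooth model of $E$, and each $Q_i$ reduces to $\Fr_qP_i(x,C)$. Hence $y_i$ extends to $R$ and reduces to $\tau_i(x,C)$. Thus $\cL$ extends to an equivariant line bundle on $\Spec R$. It has a generator which is an eigenvector for $\gamma$, and the eigenvalue can be read off at the closed point by Lemma \ref{fixed}. In terms of this generator, $s$ becomes an element $h$ of the fraction field of $R$ with
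\[\gamma(h)=\zeta^{\pm\omega_C}h.\]
The divisor of $h$ is the pull-back of $\fD$ plus components of the special fibre. We may replace $u_1$ by $u_1+cu_2^q$ with $c\in W$, and similarly for $u_2$. So we can assume that neither $(u_1)$ nor $(u_2)$ occurs in this divisor.

Let $b_1$ and $b_2$ be the valuations of $h$ on the discrete valuation rings $R/(u_1)$ and $R/(u_2)$. The intersection number of the divisors of $h$ and $u_1/u_2$ on $\Spec R$ is $b_1-b_2$. We compute it again, now on the components of the divisor of $h$. The components of the special fibre contribute zero, as $u_1/u_2$ is a unit on them. The components above a point $z$ have total degree $q^2-1$ over $z$. Therefore
\[(q+1)(b_1-b_2)=(q^2-1)\sum_zn_z\ord_z\big((u_1/u_2)^{q+1}\big),\]
and so $\nu_C=\pm(b_1-b_2)/(q-1)$.

The rings $R/(u_1)$ and $R/(u_2)$ have uniformisers $u_2$ and $u_1$. Comparing eigenvalues of $\gamma$ gives $\gamma^{qb_1}=\gamma^{b_2}=\zeta^{\pm\omega_C}$. As $m\mid q+1$, this means that
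\[b_2\equiv\pm\frac{q^2-1}{m}\,\omega_C,\qquad b_1\equiv qb_2\equiv-b_2\pmod{q^2-1}.\]
Hence $\nu_C\equiv\pm2\frac{q+1}{m}\omega_C\pmod m$. Summing over $C$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
The places of $L$ above $q$ split in $F$ by Lemma \ref{local}. Factor $f_\lambda$ over $\Q_\ell$ according to the places $v\mid\ell$ of $k$. Then Propositions \ref{artin} and \ref{global} and Lemma \ref{const} give
\[\pm\langle d_0,d_1\rangle=-I_q(f_\lambda)+\sum_{\ell\mid2N}\ \sum_{v\mid\ell}\Big(\sum_{w\mid v}\ord_w(s)\chi(\Fr_w)-I_\ell\big(\Nm_{k_v/\Q_\ell}(1-T/\lambda)\big)\Big).\]
We define $\pm\epsilon_v(\lambda)$ to be the term in brackets. It makes sense for all but finitely many $\lambda\in k_v$. As $\lambda$ moves in a small disc, the algebras $L\otimes_kk_v$ and $F\otimes_kk_v$ are constant by Krasner's lemma, and the points $y_i$ vary continuously. So $\epsilon_v$ is locally constant.

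Suppose that $\ord_v(16\lambda)<0$. Then $\chi(\Fr_w)=0$ for $w\mid v$ by Lemma \ref{local}. Now take a term of $I_\ell$. If $\ord_w(16\,t(z))<0$, then $\chi_z$ is trivial at $w$. Otherwise $\Nm_{k_v/\Q_\ell}(1-T/\lambda)$ takes a unit value at $t(z)$, and $\chi_z$ is unramified at $w$. Hence $\epsilon_v(\lambda)=0$, whichever $s$ was chosen.

It remains to evaluate $I_q(f_\lambda)$. Extending scalars from $\Q_q$ to its unramified quadratic extension $\Q_{q^2}$ multiplies this sum by $2$. By Lemma \ref{local}, only points $z$ with $t(z)$ reducing to some $x\in\cS$ contribute. For these, $f_\lambda(t(z))$ is a unit congruent to $f_\lambda(x)$, so the two differ by an $m$-th power. Thus
\[2I_q(f_\lambda)=\sum_{x\in\cS}\psi_x\big(\rec f_\lambda(x)\big),\qquad\psi_x=\sum_{t(z)\equiv x}n_z\cor\chi_z\in\HC^1(\Q_{q^2},\mu_m).\]
Corestriction corresponds to the norm on Kummer classes, so the Kummer class of $\psi_x$ has valuation $\nu(x)$. The formula for the tame symbol gives $\psi_x(\rec f_\lambda(x))=\pm\frac1m\nu(x)\ind f_\lambda(x)$. We insert Proposition \ref{ss} and cancel the factor $2$, which is invertible modulo $m$.
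\end{proof}

\section{NON-VANISHING}\label{snon}

In this section $E$ has no complex multiplication, $k$ is not totally real and $m=p^n$. Our aim is the main theorem.

\begin{theorem}\label{main}
For all but finitely many primes $p$ and all $n,r\ge1$, the following holds for a set of $\lambda\in k$ of density one. There are distinct Kolyvagin primes $q_1,\dots,q_r$ for $p^n$ at which $\lambda$ is ordinary, such that each $\langle d_0(q_j),d_1(q_j)\rangle$ has order $p^n$. The classes $d_i(q_j)$ generate a direct summand of $\Sh(E/L_{q_1}\cdots L_{q_r})$ isomorphic to $(\Z/p^n\Z)^{2r}$.
\end{theorem}

Here the compositum is taken over $k(C)$. We first have to find primes for which the reciprocity law is not trivial.

\begin{proposition}\label{primes}
For all but finitely many $p$ and all $n\ge1$, there are infinitely many Kolyvagin primes $q$ for $m=p^n$ such that:
\begin{enumerate}
\item $p$ does not divide $(q+1)/m$;
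\item $q$ is unramified in $k$ and lies below a place of residue degree $2$;
\item $\omega(x)$ is a unit for some $x\in\cS$.
\end{enumerate}
\end{proposition}

We will take $x$ to be the reduction of a parameter with complex multiplication. Its weight is then governed by the Frobenius at $q$ in a Kummer extension. For $t$ an indeterminate, let $V\subset E(\overline{\Q(t)})\otimes\Q$ be the span of all the $P_i(t,C)$.

\begin{lemma}\label{generic}
The element $\Omega=\sum_CP_0(t,C)\wedge P_1(t,C)$ of $\bigwedge^2V$ is non-zero.
\end{lemma}

\begin{proof}
The $P_i(t,C)$ are translates of $\phi$ under the action of $\GL_2(\mathbb A_f)$ on the tower of modular curves. Over $\C$, the translates of $\phi$ span the irreducible representation $\pi_2\otimes\pi'$ attached to $E$, where $\pi_2$ is the component at $2$. The $2$-part of an admissible $C$ is unique. So we have $P_i(t,C)=a_i\otimes b_C$ with non-zero $a_i\in\pi_2$ and $b_C\in\pi'$.

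We claim that $a_0$ and $a_1$ are linearly independent. In the tree of $\PGL_2(\Q_2)$, let $o$ be the vertex of $A_t$, and let $o_0,o_1$ be the neighbouring vertices of $A_{t,0},A_{t,1}$. If $N$ is odd, then $a_i$ is fixed by the stabiliser of $o_i$. A vector fixed by both stabilisers is fixed by $\SL_2(\Q_2)$, and so it is zero, since $\pi_2$ is infinite-dimensional. If $N$ is even, then $a_i$ is fixed by the Iwahori subgroup of the edge from $o_i$ to $o$. These two groups generate the stabiliser of $o$, which fixes no non-zero vector since $\pi_2$ is ramified. This proves the claim.

It follows that $\Omega=0$ only if $\sum_Cb_C\otimes b_C=0$, that is, only if $\sum_CP_0(t,C)\otimes P_0(t,C)=0$. But a sum of tensor squares of non-zero vectors in a $\Q$-vector space is non-zero.
\end{proof}

Fix an embedding $\overline\Q\subset\C$ and let $c$ be complex conjugation.

\begin{lemma}\label{cm}
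There is $\lambda_0\in\overline\Q$ such that $A_{\lambda_0}$ has complex multiplication and the following holds. The group $\Gamma$ generated by the $P_i(\lambda_0,C)$ is stable under $c$, and
\[\Omega_0=\sum_CP_0(\lambda_0,C)\wedge P_1(\lambda_0,C)\in{\textstyle\bigwedge^2}\Gamma\]
has infinite order and satisfies $c\,\Omega_0=-\Omega_0$.
\end{lemma}

\begin{proof}
By the Manin--Drinfeld theorem, the $P_i(t,C)$ take torsion values at the cusps. So a non-zero element of $V$ is non-constant, and the degree is a positive definite quadratic form on $V$. Divide the N\'eron--Tate form of the specialisation of $V$ at $\lambda_0$ by the height of $\lambda_0$. As this height tends to infinity, the result tends to a positive multiple of the degree form. This is the argument of Manin and Demjanenko; see \cite[5.2]{SeMW}. Hence specialisation is injective on $V$ for all $\lambda_0\in\overline\Q$ of large height.

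Now consider $\C/\Z[(1+3^j\sqrt{-7})/2]$. The heights of these curves tend to infinity with $j$ by \cite{NT}. Each has a real model with exactly one real point of order two. Placing the other two at $x=0$ and $x=1$ gives a Legendre parameter with $c(\lambda_0)=1-\lambda_0$. Then $c$ interchanges $A_{\lambda_0,0}$ and $A_{\lambda_0,1}$ and permutes the admissible subgroups, so $c\,\Omega_0=-\Omega_0$. For large $j$, Lemma \ref{generic} shows that $\Omega_0$ has infinite order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
Let $M/\Q$ be a finite Galois extension which contains $k$, $\lambda_0$ and the field of complex multiplication, and over which $\Gamma$ is defined. For $g\in G_{M(E[m])}$, let $\kappa_g\in\Hom(\Gamma,E[m])$ be the Kummer map $P\mapsto(g-1)(P/m)$.

By Serre \cite{Se}, the image of $G_M$ in $\prod_\ell\GL_2(\Z_\ell)$ is open. By the Kummer theory of Bashmakov and Ribet \cite{Ri}, in the form given in \cite{Be}, the image of $G_{M(E_{\mathrm{tors}})}$ in $\Hom(\Gamma,\prod_\ell T_\ell E)$ is open. So for all but finitely many $p$ the following hold:
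\begin{itemize}
\item $G_M$ maps onto $\GL_2(\Z_p)$, and $G_{M(E_{\mathrm{tors}})}$ maps onto $\Hom(\Gamma,E[m])$;
\item $p\nmid B$, the group $\Gamma$ has no $p$-torsion, and $\Omega_0$ is not divisible by $p$.
\end{itemize}
Let $\Gamma^\pm$ be the eigenspaces of $c$ on $\Gamma\otimes\Z_p$. Then $\Omega_0$ is a primitive element of $\Gamma^+\otimes\Gamma^-$. The eigenspaces $E[m]^\pm$ are cyclic of order $m$ and dual under $e_m$. We can therefore choose a $c$-equivariant map $\kappa:\Gamma\to E[m]$ such that
\begin{equation}\label{prim}
\prod_Ce_m\big(\kappa P_0(\lambda_0,C),\kappa P_1(\lambda_0,C)\big)\quad\text{has order }m.
\end{equation}

Choose $g\in G_M$ which acts on $T_pE$ as the scalar $1+m$ and has $\kappa_g=\frac12\kappa$. Put $\rho=cg$. Then $\rho^2=(cgc)g$, so $\kappa_{\rho^2}=c\,\kappa_g\,c+\kappa_g=\kappa$. By Chebotarev's theorem, there are infinitely many $q$ with a Frobenius element which agrees with $\rho$ on the Galois closure of $M(E[pm],\frac1m\Gamma)$. We take such a $q$, sufficiently large.

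On $T_pE$, the element $\rho$ has trace $0$ and determinant $-(1+m)^2$. So $m\mid a_q$ and $q+1\equiv-2m\pmod{pm}$, which shows that $q$ is a Kolyvagin prime satisfying 1. On $M$, the Frobenius is complex conjugation. This gives 2, as $k$ has a complex place. It also shows that $q$ is inert in the field of complex multiplication, so $\lambda_0$ reduces to some $x\in\cS$.

Let $P$ be the reduction of $P_i(\lambda_0,C)$ and choose $R$ with $mR=P$. As $\Fr_q^2-a_q\Fr_q+q=0$ on $E$, we have
\[\Fr_q\tau_i(x,C)=\big((q+1)\Fr_q^2-a_q\Fr_q\big)R=q(\Fr_q^2-1)R,\]
which is the reduction of $-\kappa P_i(\lambda_0,C)$. Hence $\zeta^{-\omega(x)}$ is the reduction of the product in \eqref{prim}, and 3 follows.
\end{proof}

The place of degree $2$ is needed because a character sum with $(q-1)/2$ singularities has cancellation over $\F_{q^2}$, while Weil's bound says nothing over $\F_q$.

\begin{lemma}\label{weil}
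Suppose that some $\omega(x)$ is a unit, and let $a\in\Z/p\Z$. Then at least $(q^2+1)/3$ elements $u\in\F_{q^2}\setminus\cS$ satisfy
\[\sum_{x\in\cS}\omega(x)\ind\big((x-u)(x-u^q)\big)\not\equiv a\pmod p.\]
\end{lemma}

\begin{proof}
Modulo $p$, both $\omega$ and $\ind$ change sign under the $q$-th power map. So the sum is congruent to $2\ind\prod_x(x-u)^{\omega(x)}$, where we lift the $\omega(x)$ to positive integers. This polynomial in $u$ has $(q-1)/2$ distinct roots and is not a constant times a $p$-th power. By Weil's bound, the sum of a character of order $p$ over its values has absolute value less than $q^2/2$. So the number of $u\notin\cS$ for which the sum is congruent to $a$ is at most
\[\frac{q^2}{p}+\frac{p-1}{p}\cdot\frac{q^2}{2}\le\frac35q^2,\]
as $p\ge5$. This leaves at least $\frac25q^2-\frac12q\ge(q^2+1)/3$ elements, since $q\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
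Take $J$ of the primes given by Proposition \ref{primes}. The points of $\PR^1(k)$, ordered by height, are equidistributed in any finite product of spaces $\PR^1(k_v)$, for the product of the $\PGL_2(\cO_v)$-invariant measures \cite{Pe}. We use the places above $2N$ and above our $J$ primes.

Call $q$ \emph{successful} if $\lambda$ is ordinary at $q$ and $\langle d_0(q),d_1(q)\rangle$ has order $m$. By Theorem \ref{law}, this depends only on $\lambda$ at the places above $2N$ and on its reductions above $q$, and it defines a set whose boundary has measure zero. Fix the components of $\lambda$ above $2N$. Then the events that the various $q$ are successful are independent.

We bound the probability of each from below. Let $v_0\mid q$ have residue degree $2$. At each other place above $q$, the reduction of $\lambda$ avoids $\cS\cup\{\infty\}$ with probability at least $\frac12$. Fix these reductions too, and let $u$ be the reduction at $v_0$. It contributes the factor $(T-u)(T-u^q)$ to $f_\lambda$ modulo $q$. As $(q+1)/m$ is a unit, $q$ is successful exactly when $u\in\F_{q^2}\setminus\cS$ and the sum in Lemma \ref{weil} avoids one particular class modulo $p$. So $q$ is successful with probability at least $2^{-[k:\Q]}/3$.

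The density of those $\lambda$ with fewer than $r$ successful primes among the $J$ therefore tends to zero as $J\to\infty$. This proves the first assertion.

The fibre product of the curves $X$ for finitely many $q$, taken over the curve of pairs $(t,C)$, is geometrically irreducible by the monodromy argument of Section \ref{sder}. So at each stage we may discard a further set of density zero and assume that the $L_{q_j}$ are linearly disjoint over $k(C)$. Let $L$ be their compositum.

Restriction from $L_{q_j}$ to $L$ multiplies the pairing by $[L:L_{q_j}]$, which is prime to $p$. Next, composing the embedding $\iota$ at $q_j$ with the Frobenius of $\F_{q_j^2}$ defines an automorphism of $L$ which fixes the other fields $L_{q_l}$. It lifts to $Y$ by keeping the orbit $\mathcal D$. The lift fixes $y_i$ and conjugates $\sigma$ to $\sigma^{-1}$, so it sends $d_i(q_j)$ to $-d_i(q_j)$. The Cassels--Tate pairing is invariant under automorphisms of $L$, and $p$ is odd. Hence classes belonging to different primes are orthogonal.

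The $2r$ classes are killed by $p^n$, and the pairing is alternating. They therefore generate a copy of $(\Z/p^n\Z)^{2r}$ on which the pairing is perfect. The group $\Sh(E/L)$ is the direct sum of this subgroup and its orthogonal complement.
\end{proof}

\section{EXAMPLES}

We end with three applications of the reciprocity law.

\begin{example}
Let $E/\Q$ be any semistable elliptic curve and $k=\Q(i)$. Then $E$ has no complex multiplication, so Theorem \ref{main} applies. For large $p$ and almost all $\lambda$, we obtain a prime $q$ such that $d_0(q)$ and $d_1(q)$ are curves of genus one over $L_q$, of period $p^n$, which violate the Hasse principle. They keep their order over every extension of $L_q$ of degree prime to $p$. In particular, they survive in all higher layers of the non-split Cartan tower at $q$, since these have $q$-power degree over $L_q$.
\end{example}

Once $q$ has been found, the base field can be changed.

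\begin{example}
Let $p$, $n$ and $q$ be as in Proposition \ref{primes} for $k=\Q(i)$, and let $k'$ be any quadratic field in which $q$ is inert. It may be real. The weights do not depend on the base field, so Theorem \ref{law} and Lemma \ref{weil} give at least $(q^2+1)/3$ residue classes modulo $q$ with the following property. Whenever $\lambda\in k'$ lies in one of them and $\ord_v(16\lambda)<0$ for all $v\mid2N$, the classes $d_0(q)$ and $d_1(q)$ generate a copy of $(\Z/p^n\Z)^2$ in $\Sh(E/L_q)$.
\end{example}

Over $\Q$ we are left with a finite calculation.

\begin{example}
Let $k=\Q$, let $m$ be coprime to $B$, and let $q$ be a Kolyvagin prime for $m$. Suppose that
\[\frac{q+1}{m}\sum_{x\in\cS}\omega(x)\ind(x-u)\]
is a unit modulo $m$ for some $u\in\F_q\setminus\cS$. By Theorem \ref{law}, the derivative classes have order $m$ in $\Sh(E/L_q)$ whenever $\lambda\equiv u\pmod q$ and $\ord_\ell(16\lambda)<0$ for all $\ell\mid2N$. This is a positive proportion of all $\lambda\in\Q$. We have not proved that a pair $(q,u)$ with this property always exists.
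\end{example}

\end{document}
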